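\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform Glasner property, IC-rigidity and arithmeticity]{Uniform Glasner property, IC-rigidity and arithmeticity for actions on homogeneous spaces}
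\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-group action on a compact metric space is Glasner if every infinite set has $\eps$-dense images for all $\eps>0$. It is IC-rigid if the whole space is its only invariant random infinite compact set. Fish and Sanadhya derived both properties from a pair-correlation condition. We weaken their condition and prove a converse. On a connected finite-volume homogeneous space, and for a semi-group whose adjoint Zariski closure is connected and semisimple without compact factors, their condition, the Glasner property, its uniform version and IC-rigidity are all equivalent to one algebraic condition. For a Zariski-dense semi-group $\Gamma$ in a simple Lie group $G$ and an arbitrary lattice $\Lambda$, we then estimate the least $k(\eps)$ such that any $k(\eps)$ points of $G/\Lambda$ have an $\eps$-dense image. It is always polynomially bounded, and it has the smallest possible order $\eps^{-\dim G}$ if and only if $\Lambda$ is non-arithmetic. Along the way we prove that $\Lambda$ is arithmetic as soon as $\Gamma$ has infinitely many finite orbits.
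\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An action of a semi-group $\Gamma$ on a compact metric space $X$ has the \emph{Glasner property} if, for each $\eps>0$, every infinite subset of $X$ has an $\eps$-dense image under some element of $\Gamma$. It is \emph{uniformly Glasner} if ``infinite'' can be replaced by ``of cardinality at least $k(\eps)$'' for some finite $k(\eps)$. For dilations of the circle, the first property is due to Glasner \cite{Gla} and the second to Berend and Peres \cite{BP}. Alon and Peres \cite{AP} showed that the best $k(\eps)$ there is $\eps^{-2+o(1)}$. Bulinski and Fish \cite{BF} obtained polynomial bounds for linear actions on tori. On quotients of semisimple groups by irreducible cocompact lattices, Dong \cite{Dong} proved the Glasner property for epimorphic subgroups.

Kra and Schmieding \cite{KS1} introduced a measure-theoretic companion of this property. An \emph{invariant random compact} (IRC) is a $\Gamma$-invariant Borel probability measure on the space $\K(X)$ of nonempty compact subsets of $X$. The action is \emph{IC-rigid} if $\delta_X$ is the only IRC concentrated on infinite sets. Further examples appear in \cite{KS2,KKL}.

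Fish and Sanadhya \cite{FS} recently found a common source for the two properties. Given probability measures $\mu_N$ on $\Gamma$ and a fully supported probability measure $m$ on $X$, put
\[
K_{N,f}(x,y):=\int_\Gamma f(\gamma x)\overline{f(\gamma y)}\,d\mu_N(\gamma).
\]
Their main theorem states that the action is Glasner and IC-rigid under the following condition.
\begin{itemize}[leftmargin=3.2em]
\item[(PC)] For every $f\in C(X;\C)$ with $m(f)=0$, every $\eta>0$ and every $x\in X$, only finitely many $y$ satisfy $\limsup_N|K_{N,f}(x,y)|>\eta$.
\end{itemize}
They verified (PC) for finitely generated $\Ad$-Zariski-dense semi-groups acting on compact quotients of simple Lie groups. We strengthen the criterion, show that it is necessary in the homogeneous setting, and determine when the optimal quantitative statement holds.

For real $f$ and $\eta>0$, call a subset of $X$ \emph{$(f,\eta)$-correlated} if $\limsup_N K_{N,f}(x,y)>\eta$ for any two of its distinct points. Under (PC), such sets are finite whenever $m(f)=0$. So the next statement contains \cite[Theorem 1.1]{FS}.

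\begin{thm}\label{thm:criterion}
Suppose that for every $f\in C(X;\R)$ with $m(f)=0$ and every $\eta>0$, all $(f,\eta)$-correlated sets are finite. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The action is Glasner and IC-rigid.
\item If, for each such $f$ and $\eta$, these sets have bounded cardinality, then the action is uniformly Glasner.
\end{enumerate}
\end{thm}

On homogeneous spaces we obtain a complete characterization. We write $\widehat X$ for $X$ when $X$ is compact, and for its one-point compactification otherwise.

\begin{thm}\label{thm:class}
Let $G$ be a real Lie group with Lie algebra $\g\ne0$, and let $\Lambda<G$ be a lattice such that $X=G/\Lambda$ is connected. Let $\Gamma\subseteq G$ be a semi-group such that the Zariski closure of $\Ad(\Gamma)$ is Zariski-connected and semisimple, with no compact factor. The following are equivalent for the action $\Gamma\curvearrowright\widehat X$.
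\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item It is Glasner.
\item It is IC-rigid.
\item It is uniformly Glasner.
\item It satisfies \textup{(PC)} for some $(\mu_N)$ and $m$.
\item $\Ad(\Gamma)$ fixes no nonzero vector of $\g$, and no connected Lie subgroup $I$ normalized by $\Gamma$, with $0<\dim I<\dim G$, has a finite-volume orbit in $X$.
\end{enumerate}
\end{thm}

If $G$ is connected and semisimple and $\Gamma$ is $\Ad$-Zariski-dense, then the subgroups $I$ in (e) are normal. Condition (e) then says that none of them meets $\Lambda$ in a lattice, which is irreducibility of $\Lambda$. This gives the following extension of \cite[Theorem 1.2]{FS}, in which simplicity, cocompactness and finite generation are all dropped.

\begin{cor}\label{cor:ss}
Let $G$ be a connected semisimple Lie group without compact factors, $\Lambda<G$ a lattice, and $\Gamma\subseteq G$ an $\Ad$-Zariski-dense semi-group. If $\Lambda$ is irreducible, the action on $\widehat X$ is uniformly Glasner and IC-rigid. Otherwise it is neither Glasner nor IC-rigid.
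\end{cor}

We next ask how many points are needed. Fix a compact set $\Omega\subseteq X$ with nonempty interior; if $X$ is compact one may take $\Omega=X$. Let $k(\eps)$ be the least $n$ such that every $n$-point subset of $X$ has an image under $\Gamma$ that is $\eps$-dense in $\Omega$, for a metric induced by a right-invariant Riemannian metric on $G$. Comparing volumes gives $k(\eps)\gg\eps^{-\dim G}$. Our main quantitative result says exactly when this order is attained.

\begin{thm}\label{thm:sharp}
Let $G$ be a connected noncompact Lie group of dimension $d$ with simple Lie algebra, $\Lambda<G$ any lattice, and $\Gamma\subseteq G$ any $\Ad$-Zariski-dense semi-group. There are $c,C>0$ such that the following holds for all small $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\Lambda$ is non-arithmetic, then $c\,\eps^{-d}\le k(\eps)\le C\eps^{-d}$.
\item If $\Lambda$ is arithmetic, then $\eps^{-d-c}\le k(\eps)\le\eps^{-C}$.
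\end{enumerate}
\end{thm}

To our knowledge, even the finiteness of $k(\eps)$ had not been recorded for these spaces. B\'enard and He \cite{BH} prove effective equidistribution for the law of a Zariski-dense random walk on $X$. That concerns an average over group elements, whereas here a single element must send the given set into every ball.

The main obstacle in part (a) is the possible presence of infinitely many finite orbits. The following theorem excludes it. The case $\Gamma=\Lambda$ is the commensurator criterion of Margulis \cite{Mar}; here $\Gamma$ may have infinite covolume.

\begin{thm}\label{thm:arith}
Let $G$, $\Lambda$ and $\Gamma$ be as in Theorem~\ref{thm:sharp}. If $\Gamma$ has infinitely many finite orbits in $G/\Lambda$, then $\Lambda$ is arithmetic.
\end{thm}

Several ideas are taken from earlier work. Theorem~\ref{thm:criterion} adds Ramsey's theorem to the second-moment argument of \cite{FS}, and the sufficiency of (e) adapts the fiber argument of that paper. Sorting points into commensurability classes is due to Dong \cite{Dong}. The plan of deducing superrigidity from an equidistributing sequence of closed orbits comes from Margulis--Mohammadi \cite{MM} and Bader--Fisher--Miller--Stover \cite{BFMS}, who treat totally geodesic submanifolds. Like \cite{BFMS}, we lift the orbits to a projective bundle. The lower bound in Theorem~\ref{thm:sharp}(b) is modeled on the Farey fractions in \cite{AP}. The last step of the upper bound is a version of the spectral gap step in \cite{BH}.

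\subsection{Open questions}
We do not determine the exponent in the arithmetic case, even for $\mathrm{SL}_2(\Z)$.

\begin{quest}
For arithmetic $\Lambda$, does $\log k(\eps)/\log(1/\eps)$ converge? Is the limit independent of $\Gamma$?
\end{quest}

Our proof of Theorem~\ref{thm:class} needs semisimplicity, and it says nothing about the questions on abelian actions in \cite{FS}.

\begin{quest}
Are the Glasner property and IC-rigidity equivalent for every subgroup of $G$ acting on a compact connected quotient $G/\Lambda$?
\end{quest}

\subsection{Structure of the paper}
Section~\ref{sec:back} fixes notation and states results of Benoist--Quint and Furstenberg. Theorems~\ref{thm:criterion} and \ref{thm:class} are proved in Sections~\ref{sec:criterion} and \ref{sec:class}. Section~\ref{sec:nonarith} contains the proofs of Theorems~\ref{thm:arith} and \ref{thm:sharp}(a). Section~\ref{sec:arith} treats arithmetic lattices.

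\section{Background and notation}\label{sec:back}

A set is \emph{$\eps$-dense in $\Omega$} if it meets every open ball of radius $\eps$ centered in $\Omega$. As in \cite{FS}, semi-groups act by continuous, surjective, finite-to-one maps, and the measures $\mu_N$ are countably supported. The Glasner property, its uniform version and IC-rigidity all pass from a sub-semi-group to the whole semi-group.

Lie groups are second countable and carry a right-invariant Riemannian metric. We write $B_r$ for the open $r$-ball about the identity, so the balls of $X=G/\Lambda$ are the sets $B_rx$. On $X$, the letter $m$ denotes the invariant probability measure and $o$ the coset $\Lambda$. The stabilizer of $x$ is $G_x$. A point is \emph{periodic} if its $\Gamma$-orbit is finite; it is then periodic for the group generated by $\Gamma$. The constants $c,C>0$, and those implied by $\ll$ and $\asymp$, depend only on $G,\Lambda,\Gamma,\Omega$ and the metric. They may change from line to line.

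\begin{lem}\label{lem:fg}
If the Zariski closure $\mathbf H$ of $\Ad(\Gamma)$ is connected and semisimple, then some finitely generated sub-semi-group of $\Gamma$ has the same adjoint Zariski closure.
\end{lem}

\begin{proof}
Take a finitely generated sub-semi-group whose closure has maximal dimension, and let $\mathbf H_0$ be the identity component of that closure. Adding finitely many generators does not change $\mathbf H_0$. Hence $\mathbf H_0$ is normal in $\mathbf H$, and the image of $\Gamma$ in $\mathbf H/\mathbf H_0$ is a locally finite group. This image is virtually abelian by the Jordan--Schur theorem, and it is Zariski-dense. So $\mathbf H/\mathbf H_0$ is trivial.
\end{proof}

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 1.7]{BQ}}]\label{thm:BQ}
Let $L$ be a lattice in a real Lie group $H$. Let $\mu$ be a finitely supported probability measure on $H$, whose support generates the semi-group $\Sigma$. Assume that the Zariski closure of $\Ad(\Sigma)$ is connected and semisimple, with no compact factor.
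\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For every $z\in H/L$ there is a closed subgroup $S\supseteq\Sigma$ such that $\overline{\Sigma z}=Sz$ and $Sz$ carries an $S$-invariant probability measure $\nu_z$. Moreover $\frac1N\sum_{j=1}^N\mu^{*j}*\delta_z\to\nu_z$.
\item Suppose that $\Ad(\Sigma)$ fixes no nonzero vector. Then $\mathcal S:=\{\nu_z:z\in H/L\}$ is a weak-$*$ compact set of probability measures, and in particular it is uniformly tight. If $\nu_n\to\nu$ in $\mathcal S$, then $\supp\nu_n\subseteq\supp\nu$ for all large $n$.
\end{enumerate}
\end{thm}

We apply this to the diagonal action of $\Gamma$ on $X^n$, always with $\mu_N:=\frac1N\sum_{j=1}^N\mu^{*j}$.

Let $U$ be a finite-dimensional vector space over a local field $F$ of characteristic zero. We use two facts from \cite[\S3.2]{Zim} about probability measures on $\PP(U)$.
\begin{itemize}[leftmargin=3em]
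\item[(F1)] A measure giving no mass to proper subspaces has compact stabilizer in $\PGL(U)$. This is Furstenberg's lemma.
\item[(F2)] The $\PGL(U)$-orbits in the space of probability measures are locally closed.
\end{itemize}
Among the subspaces to which a given measure gives positive mass, consider those of least dimension, and among these the ones of largest mass. They form a finite family, which we call the \emph{heavy subspaces} of the measure. The following consequence of (F1) is well known.

\begin{lem}\label{lem:furst}
Let $\mathbf H$ be a connected adjoint $F$-simple group, $U$ a rational representation of $\mathbf H$, and $\Delta<\mathbf H(F)$ an unbounded Zariski-dense subgroup. Every $\Delta$-invariant finite measure on $\PP(U)$ is concentrated on the fixed points of $\mathbf H$.
\end{lem}

\begin{proof}
Suppose that the restriction of the measure to the non-fixed points is nonzero, and let $U'$ be a heavy subspace of this restriction. A finite-index subgroup $\Delta'<\Delta$ preserves $U'$, and hence so does $\mathbf H$. By (F1), $\Delta'$ has bounded image in $\PGL(U')$. But $\mathbf H\to\PGL(U')$ is nontrivial, hence a closed embedding. This contradicts the unboundedness of $\Delta$.
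\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Fix $\eps>0$ and cover $X$ by open balls $U_1,\dots,U_q$ of radius $\eps/2$. Choose continuous $\phi_j\ge0$ supported in $U_j$ with $m(\phi_j)=1$, and put $f_j:=\phi_j-1$. For a finite set $B$ define
\begin{equation}\label{eq:Q}
Q_B(g):=\sum_{j=1}^q\Big(\frac1{|B|}\sum_{x\in B}f_j(gx)\Big)^2 .
\end{equation}
If $gB$ is not $\eps$-dense, then it misses some $U_j$, and so $Q_B(g)\ge1$.

Fix $\eta>0$ and an integer $M$. Color a pair $\{x,y\}$ by the least $j$ with $\limsup_NK_{N,f_j}(x,y)>\eta$, and by $0$ if there is no such $j$. By Ramsey's theorem, every infinite set $A$ has an infinite monochromatic subset. By hypothesis its color is $0$. So $A$ contains an $M$-point set $B$ of color $0$, and
\begin{equation}\label{eq:moment}
\limsup_N\mu_N\{\gamma:\gamma A\text{ is not $\eps$-dense}\}\le\limsup_N\int Q_B\,d\mu_N\le\sum_{j=1}^q\Big(\frac{\|f_j\|_\infty^2}M+\eta\Big).
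\end{equation}
Since $\eta$ and $M$ are arbitrary, the left side is zero. This proves the Glasner property.

Now let $\nu$ be an IRC concentrated on infinite sets, and let $\mathcal U\subseteq\K(X)$ be the open set of $\eps$-dense compact sets. Invariance and dominated convergence give
\[
\nu(\mathcal U)=\int\mu_N\{\gamma:\gamma A\in\mathcal U\}\,d\nu(A)\longrightarrow1 .
\]
This holds for every $\eps$, so $\nu=\delta_X$.

For (b), fix $\eta$ and $M$ making the right side of \eqref{eq:moment} less than $1$. Monochromatic sets of nonzero color have bounded size. By the finite Ramsey theorem, every sufficiently large finite set $A$ contains an $M$-point set of color $0$, and \eqref{eq:moment} applies to it. \qed

\section{The criterion on homogeneous spaces}\label{sec:class}

In this section $G$, $\Lambda$ and $\Gamma$ are as in Theorem~\ref{thm:class}. We first show that (e) bounds the number of points correlated with a given one.

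\begin{prop}\label{prop:pairs}
Assume that \textup{(e)} holds and that $\Gamma$ is finitely generated. Let $f_1,f_2$ be bounded continuous functions on $X$ with $m(f_2)=0$, and let $\eta>0$. There is $r$ such that, for each $x\in X$, at most $r$ points $y$ satisfy $|\nu_{(x,y)}(f_1\otimes f_2)|\ge\eta$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:BQ}(ii) applies to $X\times X$. The set
\[
\mathcal B:=\{\nu\in\mathcal S:|\nu(f_1\otimes f_2)|\ge\eta\}
\]
is compact, and each $\nu\in\mathcal B$ has a neighborhood in $\mathcal S$ whose members are supported in $\supp\nu$. So finitely many members of $\mathcal B$ have supports covering all the pairs $(x,y)$ in question. It suffices to show that, for $\nu\in\mathcal B$, the fibers of $Y:=\supp\nu$ over the first coordinate have bounded size.

Write $Y=Sz$ with $z=(x,y)$. All nonempty fibers are $S$-translates of $S'z$, where $S':=S\cap(G_x\times G)$. Since $S_z\subseteq S'\subseteq S$ and $S/S_z$ has finite invariant volume, so does $S'/S_z$ \cite[Lemma 1.6]{Rag}. As $G_x$ is discrete, the identity component of $S'$ is $\{e\}\times I$, where
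\[
\operatorname{Lie}(I)=\{Z\in\g:(0,Z)\in\operatorname{Lie}(S)\}.
\]
Thus $I$ is normalized by $\Gamma$, and $Iy$ has finite volume. By (e), either $I=G^\circ$ or $I$ is trivial.

In the first case $\nu$ is invariant under $\{e\}\times G^\circ$. Since $G^\circ$ is transitive on $X$, the measure $\nu$ is then a product with second factor $m$. This gives $\nu(f_1\otimes f_2)=0$, which is excluded. In the second case $S'/S_z$ is discrete and of finite volume, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (c) implies (a), and (d) implies (a) and (b) by Theorem~\ref{thm:criterion}.

\emph{Condition \textup{(e)} implies \textup{(c)} and \textup{(d)}.}
Condition (e) depends only on the Zariski closure of $\Ad(\Gamma)$. By Lemma~\ref{lem:fg} we may therefore assume that $\Gamma$ is finitely generated. Let $f\in C(\widehat X;\C)$ satisfy $m(f)=0$. For $x,y\in X$, Theorem~\ref{thm:BQ}(i) gives
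\[
K_{N,f}(x,y)\to\nu_{(x,y)}(f\otimes\bar f),\qquad K_{N,f}(\infty,y)\to f(\infty)\,\nu_{(o,y)}(1\otimes\bar f),
\]
the second limit being relevant only if $X$ is noncompact. By Proposition~\ref{prop:pairs}, the number of $y$ with $\limsup_N|K_{N,f}(x,y)|>\eta$ is bounded uniformly in $x\in\widehat X$. This gives (d), and Theorem~\ref{thm:criterion}(b) gives (c).

\emph{If \textup{(e)} fails, then so do \textup{(a)} and \textup{(b)}.}
We construct a $\Gamma$-invariant probability measure $\nu$ on $X$, nonempty open sets $U_1,\dots,U_n\subseteq X$, and an equivariant Borel map $y\mapsto A_y\in\K(\widehat X)$ on a closed invariant set carrying $\nu$. Each $A_y$ will be infinite and will miss some $U_j$. Then, for small $\eps$, no image of $A_y$ is $\eps$-dense. Also, the image of $\nu$ is an IRC which is concentrated on infinite sets and differs from $\delta_{\widehat X}$.

Suppose first that $\Ad(\Gamma)$ fixes some $v\ne0$. Take $\nu=m$ and $A_y=\{\exp(tv)y:0\le t\le r\}$. Let $U_1,U_2$ be at positive distance from each other, and take $r$ small.

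Suppose now that there is no fixed vector, and that $Ix$ has finite volume, with $I$ as in (e). By semisimplicity, conjugation by $\Gamma$ preserves Haar measure on $I$. So all the orbits $I\gamma x$, $\gamma\in\Gamma$, have the same volume. Choose a complement $\mathfrak w$ to $\operatorname{Lie}(I)$ in $\g$. Choose small open neighborhoods $\mathcal V\subseteq I$ of $e$ and $\mathcal W\subseteq\mathfrak w$ of $0$ such that $(u,w)\mapsto u\exp(w)o$ is an open embedding of $\mathcal V\times\mathcal W$.

An $I$-orbit that meets a plaque $\mathcal V\exp(w)o$ contains it, and all plaques have the same volume. Hence there is $n$ such that each $I\gamma x$ meets fewer than $n$ plaques. Take disjoint nonempty open sets $\mathcal W_1,\dots,\mathcal W_n\subseteq\mathcal W$ and put $U_j:=\mathcal V\exp(\mathcal W_j)o$. The condition that $Iy$ misses some $U_j$ is closed in $y$, so it holds on $\overline{\Gamma x}$. Let $A_y$ be the closure of $Iy$ in $\widehat X$. This map is lower semicontinuous, hence Borel.

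It remains to find $\nu$ on $\overline{\Gamma x}$. Fix $\Gamma_0\subseteq\Gamma$ as in Lemma~\ref{lem:fg}. By Theorem~\ref{thm:BQ}(i), every $\Gamma_0$-invariant probability measure is an average of the measures $\nu_y$. By (ii), these invariant measures therefore form a compact set. For each finitely generated $\Gamma_1$ with $\Gamma_0\subseteq\Gamma_1\subseteq\Gamma$, the $\Gamma_1$-invariant probability measures on $\overline{\Gamma x}$ form a closed subset, which is nonempty by (i). The finite intersection property provides $\nu$.
\end{proof}

\section{Zariski-dense actions and non-arithmetic lattices}\label{sec:nonarith}

From now on $G$, $\Lambda$ and $\Gamma$ are as in Theorem~\ref{thm:sharp}. The group $\Ad(\Lambda)$ is a lattice in $\Ad(G)$, and $\Lambda$ contains a finite-index subgroup of the center \cite[Chapter V]{Rag}. Dividing by that subgroup, we assume that $G$ has finite center. By definition, $\Lambda$ is arithmetic when $\Ad(\Lambda)$ is.

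\subsection{Orbit closures in products}
Put $D(x,y):=|G_xy|=[G_x:G_x\cap G_y]$. This is symmetric, because all stabilizers have the same covolume. We call $x$ and $y$ \emph{commensurable} if $D(x,y)<\infty$. This is a $G$-invariant equivalence relation. For $\Gamma=G$, the density statement in the next lemma appears in \cite{Dong}.

\begin{lem}\label{lem:orbits}
Let $\Gamma$ be finitely generated, and let $x_1,\dots,x_n$ be non-periodic.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If they are pairwise incommensurable, then $\nu_{(x_1,\dots,x_n)}=m^{\otimes n}$.
\item If $x_1$ and $x_2$ are commensurable, then $\nu_{(x_1,x_2)}$ is the invariant probability measure on the diagonal $G$-orbit of $(x_1,x_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=(x_1,\dots,x_n)$ and $\overline{\Gamma z}=Sz$. This orbit has finite volume, so it is a finite union of finite-volume $S^\circ$-orbits. The algebra $\mathfrak s=\operatorname{Lie}(S)\subseteq\g^n$ is invariant under the diagonal action of $\Ad(\Gamma)$, hence under that of $\Ad(G)$. Its $i$th projection is thus an ideal of $\g$. That ideal is nonzero, since $x_i$ is not periodic.

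By Goursat's lemma, the projection of $\mathfrak s$ to two coordinates $i,j$ is either $\g\oplus\g$ or the graph of an automorphism. Such an automorphism commutes with $\Ad(G)$, so it is the identity. The diagonal $G$-orbit of $(x_i,x_j)$ then has finite volume, and $x_i,x_j$ are commensurable.

So in case (i), for all $j\ne i$, the ideal $\{Z\in\mathfrak s:Z_j=0\}$ projects onto the $i$th factor. Taking iterated brackets of these ideals over $j\neq i$ shows that $\mathfrak s$ contains the $i$th factor. Hence $\mathfrak s=\g^n$. Part (ii) is the case $n=1$ of (i), applied to $G/(G_{x_1}\cap G_{x_2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}
Assume that there are infinitely many finite orbits. The map $X\to\Ad(G)/\Ad(\Lambda)$ is finite-to-one, so we may take $G=\Ad(G)$. Replace $\Gamma$ by the group generated by a sub-semi-group as in Lemma~\ref{lem:fg}. After conjugating and passing to a finite-index subgroup, we have $\Gamma<\Lambda$.

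Let $m_n$ be the uniform measures on a sequence of distinct finite orbits. By Theorem~\ref{thm:BQ}(ii), every limit point of $(m_n)$ lies in $\mathcal S$ and has infinite support. Lemma~\ref{lem:orbits} then gives $m_n\to m$.

Fix $\gamma_0\in\Gamma$ of infinite order. By the Howe--Moore theorem it is mixing on $(X,m)$. Fix a nontrivial one-parameter subgroup $(a_t)$ of the Zariski closure of $\langle\gamma_0\rangle$; it commutes with $\gamma_0$. We record that
\begin{equation}\label{eq:generate}
\text{the only closed subgroup of $G$ containing $\Gamma$ and $(a_t)$ is $G$.}
\end{equation}
Indeed, the Lie algebra of such a subgroup is nonzero and $\Ad(\Gamma)$-invariant.

Let $F_0=\C$ if $\g$ is a complex Lie algebra, and $F_0=\R$ otherwise. Traces on $\g$ are taken over $F_0$. Let $\Bbbk\subseteq F_0$ be the field generated by the traces of $\Ad(\Lambda)$. By Vinberg's theorem \cite{Vin}, there is an adjoint absolutely simple $\Bbbk$-group $\bG$ with $G=\bG(F_0)^\circ$ and $\Lambda<\bG(\Bbbk)$. The group $\Lambda$ is finitely generated, and hence so is the field $\Bbbk$. We also have
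\begin{equation}\label{eq:rational}
g\Lambda\text{ periodic}\ \Longrightarrow\ g\in\bG(\Bbbk).
\end{equation}
To see this, note that conjugation by $g^{-1}$ maps the Zariski-dense set $\Gamma\cap g\Lambda g^{-1}\subseteq\bG(\Bbbk)$ into $\bG(\Bbbk)$. It is therefore defined over $\Bbbk$, and $\bG$ is adjoint.

Let $\sigma:\Bbbk\to F$ be an embedding into a local field. Put $H:=\bG^\sigma(F)$, and let $\rho:\bG(\Bbbk)\to H$ be the induced homomorphism. Let $V$ be the adjoint representation of $H$. Then $V$ is absolutely irreducible, $H$ is closed in $\PGL(V)$, and $\rho(\Gamma)$ is Zariski-dense.

\begin{lem}\label{lem:unbounded}
If $\rho(\Gamma)$ is unbounded, then $F$ is archimedean and $\sigma$ is the inclusion $\Bbbk\subseteq\C$ or its complex conjugate.
\end{lem}

\begin{proof}
\emph{Step 1: an equivariant map $G\to H$.}
Consider the bundle over $X$ with compact fibers
\[
\big(G\times\PP(\End V)\big)\big/\big((g,T)\sim(g\lambda,T\rho(\lambda)),\ \lambda\in\Lambda\big),
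\]
on which $\Gamma$ acts by $\gamma[g,T]=[\gamma g,\rho(\gamma)T]$. By \eqref{eq:rational}, the map $g\Lambda\mapsto[g,\rho(g)]$ lifts the periodic points equivariantly. A subsequence of the lifts of $m_n$ converges to a $\Gamma$-invariant probability measure $\widetilde m$ projecting to $m$.

On the set where $T$ has rank $r<\dim V$, the map $[g,T]\mapsto\operatorname{im}T$ is equivariant. It takes values in the Grassmannian inside $\PP(\wedge^rV)$, which contains no fixed point of $H$. By Lemma~\ref{lem:furst}, $T$ is $\widetilde m$-almost surely invertible. It also lies in the closure of $H$, so it lies in $H$.

Disintegrating $\widetilde m$ gives probability measures $\Phi(g)$ on $H$ with $\Phi(\gamma g\lambda)=\rho(\gamma)\Phi(g)\rho(\lambda)$ almost everywhere. Let $T_1,T_2$ be independent with law $\Phi(g)$. The law of $T_1T_2^{-1}$ depends only on $g\Lambda$, and its average over $X$ is invariant under conjugation by $\rho(\Gamma)$. By Schur's lemma, the identity is the only point of $\PP(\End V)$ fixed under conjugation by $H$. Lemma~\ref{lem:furst} gives $T_1=T_2$ almost surely. Hence $\Phi(g)$ is a Dirac mass at a point $\phi(g)\in H$, and
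\[
\phi(\gamma g\lambda)=\rho(\gamma)\phi(g)\rho(\lambda)\qquad\text{for almost every }g .
\]

\emph{Step 2: $\rho|_\Lambda$ extends to $G$.}
For $h\in G$ define $c_h:X\to H$ by $c_h(g\Lambda)=\phi(hg)\phi(g)^{-1}$. This is a cocycle, and $h\mapsto c_h$ is continuous for convergence in measure. So the elements $h$ for which $c_h$ is almost everywhere constant form a closed subgroup. It contains $\Gamma$. We claim that it contains every $a=a_t$.

We have $c_a(\gamma_0x)=Mc_a(x)$, where $M$ is conjugation by $\rho(\gamma_0)$ on $\End V$. Put $u(x,y):=c_a(x)-c_a(y)$. Choose coordinates, over a finite extension of $F$, in which $M$ is lower triangular. Suppose that $u$ is not almost everywhere zero, and let $u_j$ be the first coordinate that is not. Then $u_j(\gamma_0x,\gamma_0y)=\beta u_j(x,y)$ for a scalar $\beta$. Poincar\'e recurrence forces $|\beta|=1$. Since $\gamma_0\times\gamma_0$ is ergodic, $|u_j|$ is a positive constant. This is impossible, because the difference of two independent copies of a random vector is arbitrarily small with positive probability. The claim follows.

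By \eqref{eq:generate}, $h\mapsto c_h$ is a continuous homomorphism $\bar\rho:G\to H$. The function $\bar\rho(g)^{-1}\phi(g)$ is invariant under left translations, so it equals a constant $\phi_0$ almost everywhere. Therefore $\rho=\phi_0^{-1}\bar\rho\,\phi_0$ on $\Lambda$.

\emph{Step 3: identifying $\sigma$.}
Since $G$ is connected and $\bar\rho$ is nontrivial, $F$ is archimedean. The differential of the extension gives a nonzero $\Lambda$-equivariant map $\g\otimes_\R\C\to V\otimes_F\C$. The target is irreducible, with character $\sigma\circ\operatorname{tr}\Ad$. Each irreducible constituent of the source has character $\operatorname{tr}\Ad$ or its complex conjugate. The traces generate $\Bbbk$, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:padic}
If $F$ is non-archimedean, then $\rho(\Lambda)$ is bounded.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:unbounded}, $\rho(\Gamma)$ is bounded. So it preserves a probability measure $\theta$ on $\PP(V)$. Consider the quotient of $G\times\PP(V)$ by $(g,v)\sim(g\lambda,\rho(\lambda)^{-1}v)$, with $\Gamma$ acting on the first coordinate. Above each periodic point $g\Lambda$ place the measure $\delta_g\otimes\rho(g)^{-1}\theta$. This lifts each $m_n$ to an invariant measure. Passing to a limit and disintegrating, we obtain probability measures $\Psi(g)$ on $\PP(V)$ with
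\[
\Psi(\gamma g\lambda)=\rho(\lambda)^{-1}\Psi(g)\qquad\text{for almost every }g.
\]
The group $\langle\gamma_0\rangle\times\Lambda$ acts ergodically on $G$. By (F2), almost all the $\Psi(g)$ lie in one $\PGL(V)$-orbit.

Suppose first that they give no mass to proper subspaces. By (F1), the stabilizer of a point of the orbit lies in a compact open subgroup $J$. We obtain a $\Gamma$-invariant, $\Lambda$-equivariant map $\psi$ from $G$ to the countable set $\PGL(V)/J$. Then $g\mapsto\delta_{\psi(g)}$ is a $\Gamma$-fixed vector in the representation of $G$ induced from the $\Lambda$-representation $\ell^2(\PGL(V)/J)$. By Howe--Moore it is $G$-fixed. Hence $\psi$ is constant, $\rho(\Lambda)$ fixes a coset of $J$, and $\rho(\Lambda)$ is bounded.

We now exclude the other case, in which $\Psi(g)$ has $s$ heavy subspaces of dimension $r<\dim V$. The product of their Pl\"ucker vectors spans a line $\ell(g)$ in $\operatorname{Sym}^s(\wedge^rV)$. By unique factorization, this line determines the family of heavy subspaces. The maps $\ell_t(g):=\ell(a_tg)$ are $\gamma_0$-invariant and $\Lambda$-equivariant, and $t\mapsto\ell_t$ is continuous in measure. By ergodicity, the span of any finitely many $\ell_t(g)$ has almost everywhere constant dimension.

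Choose a maximal family $\ell_{t_1},\dots,\ell_{t_q}$ that is almost everywhere linearly independent. For every $t$, the line $\ell_t(g)$ lies in $\bigoplus_i\ell_{t_i}(g)$. By ergodicity, the set $I(t)$ of indices at which it has a nonzero component is almost everywhere independent of $g$. Choose $t_0$ with $|I(t_0)|$ maximal. For $t$ near $t_0$, continuity gives $I(t)\supseteq I(t_0)$, and so $I(t)=I(t_0)=:I$.

For these $t$ there is a unique $\beta_t(g)\in(F^\times)^I/F^\times$ whose diagonal action on $\bigoplus_{i\in I}\ell_{t_i}(g)$ takes $\ell_{t_0}(g)$ to $\ell_t(g)$. It is invariant under $\langle\gamma_0\rangle\times\Lambda$, hence independent of $g$. Thus $t\mapsto\beta_t$ is a continuous map from an interval to a totally disconnected space. It is constant, so $\ell_t=\ell_{t_0}$ for $t$ near $t_0$.

It follows that $\ell$ is invariant under $(a_t)$ as well as under $\Gamma$. By \eqref{eq:generate} it is almost everywhere constant. Then $\rho(\Lambda)$ preserves a finite family of proper nonzero subspaces of $V$. This contradicts Zariski density and irreducibility.
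\end{proof}

We finish along the lines of Margulis' deduction of arithmeticity from superrigidity. If a trace of $\Ad(\Lambda)$ were not an algebraic integer, some embedding of the finitely generated field $\Bbbk$ into a $p$-adic field would give it absolute value greater than $1$. This contradicts Lemma~\ref{lem:padic}. So $\Bbbk$ is a number field.

Next we show that the traces of $\Ad(\Gamma)$ generate $\Bbbk$. Let $\sigma:\Bbbk\to\C$ fix all of them. These traces are unbounded, because an absolutely irreducible linear group with bounded traces is bounded. By Lemma~\ref{lem:unbounded}, $\sigma$ is the inclusion or its conjugate. If $F_0=\R$, the two coincide. If $F_0=\C$, Zariski density over $\R$ shows that some trace of $\Ad(\Gamma)$ is not real, which excludes the conjugate. So $\sigma$ is the inclusion, as required.

Let $\sigma:\Bbbk\to\C$ be neither the inclusion nor its conjugate. By Lemma~\ref{lem:unbounded}, $\rho(\Gamma)$ is bounded. It preserves the Killing form, so its traces are real. Thus $\sigma(\Bbbk)\subseteq\R$. The group $\bG^\sigma(\R)$ has a bounded Zariski-dense subgroup, so it is compact. Consequently $\bG(\mathcal O_\Bbbk)$ is an arithmetic lattice in $\bG(F_0)$. Finally, $\Lambda$ is finitely generated and bounded at every finite place, so a finite-index subgroup of $\Lambda$ lies in $\bG(\mathcal O_\Bbbk)$. The two lattices are therefore commensurable. \qed

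\subsection{Proof of Theorem \ref{thm:sharp}(a)}
Only the upper bound needs proof, so we may assume that $\Gamma$ is finitely generated. By Theorem~\ref{thm:arith}, the set $P$ of periodic points is finite. The commensurability class of $o$ is the set of $\Lambda$-periodic points. By the same theorem applied to $\Lambda$, it has finite cardinality $r$. Every other class is a translate of it.

Let $N\ll\eps^{-d}$ be the least cardinality of a set that is $\eps$-dense in $\Omega$. The $N$-tuples that are $\eps$-dense in $\Omega$ form a nonempty open subset of $X^N$. Any set of $rN+|P|$ points contains $N$ pairwise incommensurable non-periodic points. By Lemma~\ref{lem:orbits}(i), the $\Gamma$-orbit of this tuple is dense in $X^N$. Hence
\[
N\le k(\eps)\le rN+|P|. \qquad\qed
\]

\section{Arithmetic lattices}\label{sec:arith}

In this section $\Lambda$ is arithmetic, and we prove Theorem~\ref{thm:sharp}(b).

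\subsection{Hecke correspondences}
We recall the standard description of $\Lambda$; see \cite[Chapter IX]{Mar} and \cite{PR}. There are a number field $\Bbbk$, an adjoint absolutely simple $\Bbbk$-group $\bG$ and an archimedean place $v_0$ such that $\Ad(G)=\bG(\Bbbk_{v_0})^\circ$ and $\bG$ is compact at the other archimedean places. Let $\pi:\tG\to\bG$ be the simply connected cover. Let $W=\prod_vW_v<\tG(\A_f)$ be a compact open product of good maximal compact subgroups, almost all hyperspecial, as in \cite{GMO}. Put
\[
\widetilde\Lambda_0:=\tG(\Bbbk)\cap W,\qquad\Lambda_0:=\pi(\widetilde\Lambda_0),\qquad X_0:=\Ad(G)/\Lambda_0 .
\]
Then $\Ad(\Lambda)$ is commensurable with $\Lambda_0$, and the commensurator of $\Lambda_0$ is $\bG(\Bbbk)\cap\Ad(G)$. The spaces $X$ and $X_0$ have the common finite cover
\[
X_1:=G/\big(\Lambda\cap\Ad^{-1}(\Lambda_0)\big).
\]
By strong approximation, $\tG(\Bbbk_{v_0})\tG(\Bbbk)$ is dense in $\tG(\A)$. Also $W$ contains the center of $\tG(\Bbbk)$. Hence $\pi(b)o\mapsto bW$ identifies $\pi(\tG(\Bbbk))o\subseteq X_0$ with $\tG(\A_f)/W$, and $\Lambda_0$-orbits with $W$-orbits.

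Let $P_T:=\{z\in X:D(o,z)\le T\}$ be the union of the $\Lambda$-orbits of size at most $T$. The next lemma applies in particular to $X_0$.

\begin{lem}\label{lem:count}
There is $a>0$ such that $T^{1+a}\ll|P_T|\ll T^C$ for large $T$.
\end{lem}

\begin{proof}
\emph{Lower bound.} Passing through $X_1$ changes orbit sizes and cardinalities by bounded factors, so it suffices to treat $X_0$. Fix a nonzero dominant cocharacter $\chi$ of the split form of $\tG$, and let $n_0\ge1$ be its pairing with the sum of the positive roots. Let $v$ be a finite place at which $\tG$ splits and $W_v$ is hyperspecial, with uniformizer $\varpi_v$ and residue field of size $q_v$. The $W$-orbit of $\chi(\varpi_v)W$ has $\asymp q_v^{n_0}$ elements \cite{Mac}. Different places give different orbits. By Chebotarev's theorem, $\gg T^{1/n_0}/\log T$ such places give orbits of size between $cT$ and $T$. So any $a<1/n_0$ works.

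\emph{Upper bound.} Let $\Sigma\ni e$ be a finite symmetric generating set of $\Lambda$. There is $\beta>1$ such that $|\Ad(\Sigma)E|\ge\beta|E|$ for all finite $E\subseteq\g\setminus\{0\}$. Otherwise the uniform measures on suitable sets $E$ would accumulate, in $\PP(\g)$, at a $\Lambda$-invariant probability measure, contrary to Lemma~\ref{lem:furst}. Thus $|\Ad(\Sigma^n)v|\ge\beta^n$ for every $v\ne0$.

By the tightness in Theorem~\ref{thm:BQ}(ii), some compact set $\mathcal C$ meets every finite $\Lambda$-orbit. Let $x$ and $y=\exp(v)x$ lie in $P_T\cap\mathcal C$, with $v\ne0$ small. Suppose that $\lambda,\lambda'\in\Sigma^n$ agree on the pair $(x,y)$. Then $\exp(\Ad(\lambda^{-1}\lambda')v)x=\exp(v)x$. If $C^{n}\|v\|$ is below the injectivity radius on $\mathcal C$, this forces $\Ad(\lambda)v=\Ad(\lambda')v$. The orbit of $(x,y)$ has at most $T^2$ points, so $\beta^n\le T^2$ for all such $n$. Hence $\|v\|\gg T^{-C}$. A volume count now gives $|P_T|\le T|P_T\cap\mathcal C|\ll T^{C}$.
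\end{proof}

Write $\|\cdot\|_l$ for the $L^2$ Sobolev norm of order $l$. We use the following adelic bound of Gorodnik, Maucourant and Oh.

\begin{thm}[{\cite[Theorem 1.11 and \S3]{GMO}}]\label{thm:GMO}
There are $p<\infty$, $l\ge1$ and $\xi\in\ell^p(\tG(\A_f)/W)$ such that
\[
|\langle\psi,b\psi\rangle|\le\xi(bW)\|\psi\|_l^2
\]
for every $b\in\tG(\A_f)$ and every smooth $W$-invariant $\psi\in L^2(\tG(\A)/\tG(\Bbbk))$ of mean zero.
\end{thm}

Theorem 1.11 of \cite{GMO} is stated for vectors that are finite under a maximal compact subgroup at infinity. The Sobolev form follows by summing over isotypic components.

Let $f$ be a smooth bounded real function on $X_0$ of mean zero. For commensurable $x,y\in X_0$, let $R_f(x,y)$ be the mean of $f\otimes f$ over the diagonal $G$-orbit of $(x,y)$. For incommensurable $x,y$, put $R_f(x,y):=0$. The function $R_f$ is invariant under the diagonal action of $G$.

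\begin{prop}\label{prop:hecke}
There is $\kappa>0$ such that every finite set $A\subseteq X_0$ satisfies
\[
\frac1{|A|^2}\sum_{x,y\in A}|R_f(x,y)|\ll\|f\|_l^2\,|A|^{-\kappa}.
\]
\end{prop}

\begin{proof}
Strong approximation lifts $f$ to a function $\psi$ on $\tG(\A)/\tG(\Bbbk)$ that is invariant under $W$ and under the compact archimedean factors. For $b\in\tG(\Bbbk)$ with image $b_f\in\tG(\A_f)$, it also gives $R_f(o,\pi(b)o)=\langle\psi,b_f\psi\rangle$. Hence
\begin{equation}\label{eq:sc}
|R_f(o,\pi(b)o)|\ll\xi(bW)\|f\|_l^2 .
\end{equation}

Now let $y=ho$ be any point commensurable with $o$, so that $h\in\bG(\Bbbk)$. Put $O:=\Lambda_0y$ and $D:=|O|$. The function $f_O(g):=D^{-1}\sum_{z\in O}f(gz)$ is defined on $X_0$, and $R_f(o,y)=\langle f,f_O\rangle$. Moreover
\[
\|f_O\|_2^2=\frac1{D^2}\sum_{z,z'\in O}R_f(z,z')=\frac1D\sum_{z\in O}R_f(o,h^{-1}z).
\]
Conjugation by $h$ lifts to a $\Bbbk$-automorphism of $\tG$. So the $D$ distinct points $h^{-1}z\in h^{-1}\Lambda_0h\,o$ all lie in $\pi(\tG(\Bbbk))o$. By \eqref{eq:sc} and H\"older's inequality, $\|f_O\|_2^2\ll D^{-1/p}\|f\|_l^2$. Cauchy--Schwarz and $G$-invariance now give
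\[
|R_f(x,y)|\ll D(x,y)^{-1/(2p)}\|f\|_l^2\qquad\text{for all commensurable }x,y .
\]
For each $x$, Lemma~\ref{lem:count} shows that $\ll T^C$ points $y$ have $D(x,y)\le T$. The average in the statement is therefore $\ll\|f\|_l^2\big(T^C/|A|+T^{-1/(2p)}\big)$. Take $T=|A|^{1/(2C)}$.
\end{proof}

\subsection{The lower bound}
We construct a large set that has a hole after translation by \emph{any} element of $G$. Fix $y_0$ and $r_0>0$ with $B_{2r_0}y_0\subseteq\Omega$.

\begin{lem}\label{lem:net}
For large $T$, the set $\{g\in G:gP_T\cap\Omega\ne\varnothing\}$ is covered by sets $B_{r_0}g_i\Lambda$, $1\le i\le s$, with $s\ll(\log T)^d$.
\end{lem}

\begin{proof}
This is clear if $X$ is compact. Otherwise we use reduction theory \cite{Bor}. It gives $G=\mathcal C\exp(\mathfrak a^-)E\Lambda$, where $\mathcal C$ is compact, $E$ is a finite subset of the commensurator, and $\mathfrak a^-$ is the cone in a maximal $\Q$-split abelian subalgebra on which all simple $\Q$-roots are nonpositive.

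Let $h\in E$. For each simple $\Q$-root, $G_{ho}$ contains the exponential of a nonzero vector in its root space. For $v\in\mathfrak a^-$, some simple root takes a value at most $-c\|v\|$ on $v$. So the stabilizer of $\exp(v)ho$ contains $\exp(Z)$, with $Z\ne0$ nilpotent and $\|Z\|\ll e^{-c\|v\|}$.

If $z\in P_T$, then $\exp(v)hz$ is fixed by $\exp(tZ)\neq e$ for some integer $1\le t\le T$. If this point lies in the compact set $\mathcal C^{-1}\Omega$, then $T\|Z\|\gg1$, and so $\|v\|\ll\log T$. These vectors $v$ are covered by $\ll(\log T)^d$ unit balls, and the lemma follows.
\end{proof}

Let $\eps$ be small and put $T:=\eps^{-d}|\log\eps|^{-d-1}$. Fix $L$, independent of $\eps$, such that $b^{-1}B_\eps b\subseteq B_{L\eps}$ for all $b\in B_{r_0}$. Choose $y_1,\dots,y_s$ uniformly at random in $B_{r_0}y_0$. Call a $\Lambda$-orbit $O\subseteq P_T$ \emph{good} if $g_iO\cap B_{L\eps}y_i=\varnothing$ for every $i$.

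A given orbit fails to be good with probability $\ll sT\eps^d\ll|\log\eps|^{-1}$. So for some choice of the $y_i$, the union $A$ of the good orbits has $|A|\ge|P_T|/2$.

If $g=bg_i\lambda$ with $b\in B_{r_0}$ and $\lambda\in\Lambda$, then $gA=bg_iA$. This set misses the ball $B_\eps by_i$, whose center lies in $\Omega$. For all other $g$, the set $gA$ misses $\Omega\supseteq B_\eps y_0$. Hence no translate of $A$ is $\eps$-dense in $\Omega$. By Lemma~\ref{lem:count},
\[
k(\eps)>|A|\gg T^{1+a}\ge\eps^{-d(1+a/2)}
\]
for small $\eps$. This proves the lower bound in Theorem~\ref{thm:sharp}(b). \qed

\subsection{The upper bound}
By Lemma~\ref{lem:fg} we may assume that $\Gamma$ is finitely generated. By Theorem~\ref{thm:BQ}(i), $\Gamma$ and the group it generates have the same orbit closures in every $X^n$. Being $\eps$-dense in $\Omega$ is an open condition on a tuple, so they have the same function $k$. We may therefore assume that $\Gamma$ is a finitely generated group. Let $\mu$ be uniform on a finite symmetric generating set.

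For small $\eps$, cover $\Omega$ by $q\ll\eps^{-d}$ balls of radius $\eps/2$ centered in $\Omega$. As in Section~\ref{sec:criterion}, choose $\phi_j$ and $f_j=\phi_j-1$, now smooth and with $\|f_j\|_l\ll\eps^{-C}$. With $Q_A$ as in \eqref{eq:Q}, the set $gA$ is $\eps$-dense in $\Omega$ whenever $Q_A(g)<1$.

\begin{prop}\label{prop:congruence}
If $X=X_0$, then $k(\eps)\le\eps^{-C}$ for small $\eps$.
\end{prop}

\begin{proof}
After discarding at most half of a given finite set $A$, either none of its points is periodic or all of them are. In the first case, Lemma~\ref{lem:orbits} and Proposition~\ref{prop:hecke} give
\begin{equation}\label{eq:second}
\lim_N\int Q_A\,d\mu_N=\frac1{|A|^2}\sum_{j=1}^q\sum_{x,y\in A}R_{f_j}(x,y)\ll\eps^{-C}|A|^{-\kappa}.
\end{equation}
This is less than $1$ once $|A|$ exceeds a fixed power of $1/\eps$.

Now suppose that all points of $A$ are periodic. We translate by one element of $G$, chosen independently of $A$, so that $o$ is periodic. This changes distances by a bounded factor. Passing to a finite-index subgroup, we assume $\Gamma<\Lambda_0$. As in \eqref{eq:rational}, $A\subseteq\bG(\Bbbk)o$. So the pointwise stabilizer $\Lambda_A<\Lambda_0$ of $A$ contains $\pi(\tG(\Bbbk)\cap W')$ for some open subgroup $W'<W$.

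The preimage $\widetilde\Gamma<\widetilde\Lambda_0$ of $\Gamma$ is Zariski-dense in the $\Q$-simple group $\mathbf L:=\operatorname{Res}_{\Bbbk/\Q}\tG$. To see this, write $\operatorname{Lie}\mathbf L(\R)=\g\oplus\mathfrak c$ with $\mathfrak c$ compact. The Lie algebra $\mathfrak h$ of the Zariski closure of $\widetilde\Gamma$ is defined over $\Q$ and projects onto $\g$. A Levi subalgebra of $\mathfrak h$ contains a copy of $\g$ projecting onto $\g$, and this copy maps trivially to $\mathfrak c$. Thus $\g\subseteq\mathfrak h$. The largest ideal of $\operatorname{Lie}\mathbf L$ contained in $\mathfrak h$ is then nonzero and defined over $\Q$, so it is everything.

By the strong approximation theorem of Weisfeiler and Nori \cite{Wei,Nor}, a finitely generated Zariski-dense subgroup of an arithmetic subgroup of a simply connected $\Q$-simple group has open closure in the finite adelic points. So the closure of $\widetilde\Gamma$ has finite index $J$ in $W$. Hence $\Gamma\Lambda_A/\Lambda_A$ has at least $[\Lambda_0:\Lambda_A]/J$ elements. It follows that $B_\eps\Gamma\Lambda_A/\Lambda_A$ has normalized measure $\gg\eps^d$ in $\Ad(G)/\Lambda_A$, uniformly in $A$.

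The mean of $Q_A$ over $\Ad(G)/\Lambda_A$ equals the middle expression in \eqref{eq:second}. So once $|A|$ exceeds a fixed power of $1/\eps$, there are $b\in B_\eps$ and $\gamma\in\Gamma$ with $Q_A(b\gamma)<1$. Then $\gamma A$ is $2\eps$-dense in $\Omega$.
\end{proof}

It remains to pass from $X_0$ to $X$, where $\Lambda$ need not be a congruence subgroup. The representation $L^2_0(X)$ has a spectral gap \cite{Bek}. Hence, for some $n$, its $2n$-th tensor power is weakly contained in the regular representation of $G$ \cite{Cow,CHH}. The closure of $\Gamma$ is non-amenable by Lemma~\ref{lem:furst}, so convolution by $\mu$ has norm less than $1$ on $L^2(G)$ \cite{BC}. Applying this to $u^{\otimes2n}$ and $f^{\otimes2n}$, and using Jensen's inequality, we find $\theta<1$ such that
\begin{equation}\label{eq:gap}
\int|\langle hu,f\rangle|^2\,d\mu^{*t}(h)\le\theta^t\|u\|_2^2\|f\|_2^2
\end{equation}
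for all real $u,f\in L^2_0(X)$ and all $t\geq1$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}\textup{(b)}]
Let $\delta>0$ be small, and let $A\subseteq X$ be a finite set with $|A|\ge\delta^{-C_1}$, where $C_1$ is a large constant. Take the full preimage of $A$ in $X_1$ and project it to $X_0$. This divides the cardinality by at most a constant. By Proposition~\ref{prop:congruence}, some $\gamma\in\Gamma$ makes the projected set $\delta$-dense in a fixed closed ball of $X_0$. Returning through $X_1$, we see that $E:=B_\delta\gamma A$ satisfies $m(E)\ge c_1$, where $c_1>0$ is independent of $\delta$ and $A$.

If $hE$ misses the support of some $\phi_j$, then $|\langle h\mathbf 1_E,f_j\rangle|=m(E)\ge c_1$. Apply \eqref{eq:gap} with $u=\mathbf 1_E-m(E)$. The set of such $h$ has $\mu^{*t}$-measure $\ll\theta^t\eps^{-C}$, which is less than $1$ for some $t\ll\log(1/\eps)$.

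So there is $h\in\Gamma$ such that $hE$ is $\eps$-dense in $\Omega$ and $\|\Ad(h)\|\le\eps^{-C_2}$, where $C_2$ is independent of $\delta$ and $A$. Take $\delta:=\eps^{C_2+1}$. Then $hE\subseteq B_\eps h\gamma A$, so $h\gamma A$ is $2\eps$-dense in $\Omega$. Hence $k(2\eps)\ll\eps^{-C_1(C_2+1)}$.
\end{proof}

\end{document}
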